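# Loop invariants in towers of hyperbolic 3-manifolds, and the volume at two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis and Yoon proved that the perturbative loop invariants of a one-cusped hyperbolic 3-manifold are asymptotically multiplicative under cyclic covers, under hypotheses on the roots of the twisted 1-loop polynomial. We prove asymptotic multiplicativity for every cusped hyperbolic 3-manifold, every loop order and every tower of regular covers, with no hypotheses. For covers converging to $\mathbb H^3$, regular or not, we compute the two-loop limit: it is the complex volume divided by $4\pi^2$.

## 1. Introduction

Let $M=\mathbb H^3/\Gamma$ be an oriented cusped hyperbolic 3-manifold of finite volume, with a slope chosen on each cusp. Dimofte and Garoufalidis [DG] attach to an ideal triangulation of $M$ a series
$$\exp\sum_{\ell\ge2}S_\ell(M)\hbar^{\ell-1}$$
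with coefficients in the invariant trace field $F$. For knots it is conjectured to give the asymptotic expansion of the Kashaev invariant. Garoufalidis, Storzer and Wheeler [GSW] proved that the $S_\ell$ are topological invariants, with $S_2$ taken modulo $\frac1{24}\mathbb Z$. In [GY], $S_\ell$ is written $\Phi^{\rm c}_\ell$.

### Previous results

The best result I know on the growth of $S_\ell$ is [GY, Theorem 1.1]. It assumes that $M$ has one cusp and $b_1=1$, and that the slope is the longitude. It also assumes that the twisted 1-loop polynomial $\delta(t)$ is palindromic, non-resonant and has no root on the unit circle. The conclusion is that the cyclic covers satisfy $S_\ell(M^{(n)})=n\Psi_\ell$ up to an exponentially small error, with $\Psi_\ell$ in the splitting field of $\delta$. Remarks in [GY] treat resonant $\delta$ and other slopes, but keep the hypothesis on the unit circle.

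The one-loop invariant is the adjoint torsion [MW], and the growth of torsion in general sequences of covers is a well-developed subject; see for example [Ra]. For $\ell\ge2$, I know of no result beyond cyclic covers.

### New results

Fix a triangulation and a flattening of $M$ as in §2. Every finite cover $X$ carries the lifted triangulation and flattening, so $S_2(X)$ is a definite complex number. Unless stated otherwise, $X$ also carries the lifted slopes.

Let $K\trianglelefteq\Gamma$. Finite covers $X_n=\mathbb H^3/\Gamma_n$ of degree $d_n$ *converge to* $\mathbb H^3/K$ if, for each $g\in\Gamma$, the proportion of cosets of $\Gamma_n$ fixed by $g$ tends to $1$ for $g\in K$ and to $0$ otherwise. Every tower of regular covers converges, with $K=\bigcap\Gamma_n$. For $K=1$ this is Benjamini–Schramm convergence to $\mathbb H^3$.

**Theorem A.** *Let $\ell\ge2$. There is $C_\ell$ such that $|S_\ell(X)|\le C_\ell\deg X$ for every finite regular cover $X$ of $M$. If finite regular covers $X_n$ converge to $\mathbb H^3/K$, then*
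$$\Psi_\ell(M,K)=\lim_{n\to\infty}\frac{S_\ell(X_n)}{d_n}$$
*exists and is independent of the sequence. If $M'=\mathbb H^3/\Gamma'$ is a finite cover with $K\subset\Gamma'$, then $\Psi_\ell(M',K)=[\Gamma:\Gamma']\,\Psi_\ell(M,K)$.*

Let $R(z)=\mathrm{Li}_2(z)+\frac12\log z\log(1-z)$. Write $z_j,z_j',z_j''$ for the shapes of the tetrahedra of $M$, and $f_j,f_j',f_j''$ for the flattening.

**Theorem B.** *Let $X_n$ be finite covers of $M$, not necessarily regular, that converge to $\mathbb H^3$. Choose arbitrary slopes on the cusps of each $X_n$. Then*
$$\lim_{n\to\infty}\frac{S_2(X_n)}{d_n}=\frac1{4\pi^2}\sum_j\Big(R(z_j)+\frac{\pi i}2\big(f_j\log z_j'-f_j'\log z_j\big)\Big)+\frac18\sum_jf_j(1-f_j'').\tag{1}$$
*Modulo $\frac1{24}\mathbb Z$ this equals $i(\mathrm{Vol}(M)+i\,\mathrm{CS}(M))/4\pi^2$. In particular,*
$$\lim_{n\to\infty}\frac{\operatorname{Im}S_2(X_n)}{\mathrm{Vol}(X_n)}=\frac1{4\pi^2}.$$

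The limit does depend on $K$. For the figure-eight knot the cyclic limit is $55\sqrt{-3}/1512\approx0.0630\,i$ [GY], while $\mathrm{Vol}/4\pi^2\approx0.0514$.

For cyclic covers we also obtain the exponential error and the algebraicity unconditionally. Let $\alpha:\Gamma\to\mathbb Z$ be any epimorphism, with cyclic covers $M^{(n)}$. Choose the slopes in $\ker\alpha$, which is always possible. Let $\Pi(t)$ be the twisted propagator, a matrix over $F(t)$ defined in §7.

**Theorem C.** *The matrix $\Pi(t)$ has no pole on the unit circle. Let $\rho$ be the largest modulus of a pole in $0<|t|<1$, and $m$ the largest order of a pole of that modulus. Then*
$$S_\ell(M^{(n)})=n\,\Psi_\ell(M,\ker\alpha)+O\big(n^{m(\ell-1)}\rho^n\big).$$
*If there is no such pole, the error vanishes for large $n$. The number $\Psi_\ell(M,\ker\alpha)$ lies in the field $E$ generated over $F$ by the poles of $\Pi(t)$.*

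Under the hypotheses of [GY], the poles in $\mathbb C^*$ are simple and are roots of $\delta$, so $m=1$. The error in [GY, Theorem 1.1] is printed with the root of smallest modulus. Their Theorem 1.2 gives instead the root nearest the unit circle, as here. The two agree when $\delta$ is quadratic.

Two predictions from physics suggested Theorem B. One is the volume conjecture with central charge $13+6b^2+6b^{-2}$ in [CEZ]. The other is the conjecture of [GKL] for a different limit, $PGL(N)$ with $N\to\infty$ and $M$ fixed. They also suggest that $\Psi_\ell(M,1)=0$ for $\ell\ge3$. I do not prove this.

## 2. The invariants and a uniform bound

### Triangulations

Decompose $M$ into convex ideal polyhedra, which is possible by [EP]. Subdivide each into nondegenerate ideal tetrahedra. Where the two subdivisions of a face disagree, join them by flips and insert a *stack* of flat tetrahedra, one for each flip. Call the result $\mathcal T$, and let $N$ be its number of tetrahedra.

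This class of triangulations is closed under covers. It contains all geometric triangulations, and those used in [DG, GSW] to define the invariants.

Each tetrahedron has shapes $z$, $z'=1/(1-z)$, $z''=1-1/z$, with $\operatorname{Im}z\ge0$. At real $z$, logarithms and dilogarithms are limits from $\operatorname{Im}z>0$. Put
$$(a,a',a'')=\frac{(\log z,\log z',\log z'')}{\pi i},\qquad u=z',\qquad\dot u=u(u-1),\qquad\ddot u=\dot u(2u-1).$$
Then $a+a'+a''=1$. We often omit the index of the tetrahedron, and multiply vectors coordinatewise.

An edge, or a normal curve on a cusp torus, has a gluing equation with integer coefficient vectors $G,G',G''$. Put $A=G-G'$, $B=G''-G'$ and $\mathbf r=(-B,A)$. With
$$\omega\big((x,y),(\tilde x,\tilde y)\big)=\sum_j(x_j\tilde y_j-y_j\tilde x_j),$$
the *homogeneous equation* is $Ax+By=\omega((x,y),\mathbf r)=0$. We use three facts from [NZ, N1].

* On a finite cover $X$, the vectors $\mathbf r$ of the edges and the chosen slopes span a Lagrangian $L_X$. Thus $L_X$ is also the solution space of their homogeneous equations.
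* Modulo edge vectors, the vector of a closed peripheral curve depends linearly on its homology class.
* There is a *flattening*: integer vectors with $f+f'+f''=1$ such that $(a-f,\,a''-f'')$ solves the homogeneous equations of all edges and all peripheral curves.

A flattening pulls back to a flattening of every finite cover.

### The propagator

Define $\mathsf Y(x,y)=y+ux$. The following is a quantitative form of a positivity argument that appears in [Ch]. Norms of vectors are $\ell^2$ norms.

**Lemma 1.** *There is $C$, depending only on $\mathcal T$, such that for every finite cover $X$ with arbitrary slopes, $\mathsf Y|_{L_X}$ is bijective and its inverse has norm at most $C$.*

*Proof.* Let $(x,y)\in L_X$ and $\phi=y+ux$. Since $L_X$ is a Lagrangian closed under complex conjugation, $\sum\bar x_jy_j$ is real. Hence
$$\sum_j(\operatorname{Im}u_j)|x_j|^2=\operatorname{Im}\sum_j\bar x_j\phi_j\le\|x\|\|\phi\|.$$
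Here $\operatorname{Im}u_j$ is zero on flat tetrahedra, and has a positive lower bound on the others.

A tetrahedron contributes to an edge equation one of
$$x_j,\qquad-x_j-y_j=(u_j-1)x_j-\phi_j,\qquad y_j=-u_jx_j+\phi_j.$$
In each case the coefficient of $x_j$ is nonzero. Let $\Delta_j$ be flat, and consider the diagonal removed by its flip. The equation of this edge involves $\Delta_j$ exactly once. Otherwise it involves only earlier tetrahedra of the same stack and nondegenerate tetrahedra of the polyhedron below.

By induction up the stack, $|x_j|$ is bounded by a constant times a sum of nearby values of $|\phi|$ and of $|x|$ on nearby nondegenerate tetrahedra. The constants and the numbers of terms depend only on $\mathcal T$. Therefore $\|x\|^2\le C'(\|x\|\|\phi\|+\|\phi\|^2)$. This bounds $x$ and $y$ in terms of $\phi$. Bijectivity follows by counting dimensions. ∎

Define the *propagator* $\Pi_X$ by $\Pi_X(y+ux)=x$ for $(x,y)\in L_X$. It is symmetric, and $\|\Pi_X\|\le C$. If the square Neumann–Zagier matrix $\mathbf B$ is invertible, then $\Pi_X=(-\mathbf B^{-1}\mathbf A+\operatorname{diag}u)^{-1}$, as in [DG].

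### The series

Put $h=\hbar^{1/2}$. With Bernoulli numbers $B_k$ and $B_1=-\frac12$, let
$$\log\psi(x,z)=-\sum_{k+l/2>1}\frac{B_k\,x^l\,h^{2k+l-2}}{k!\,l!}\,\mathrm{Li}_{2-k-l}(z).$$
Let $\langle\cdot\rangle$ denote the formal Gaussian expectation with covariance $\Pi_X$. For invertible $\mathbf B$, the series is defined in [GSW] as
$$\Big\langle\exp\Big(\frac h2x^T(1-f''-\mathbf B^{-1}\mathbf Af)+\frac{h^2}8f^T\mathbf B^{-1}\mathbf Af\Big)\prod_j\psi(x_j,z_j)\Big\rangle.$$
Substituting $x=\xi+hf/2$ and completing the square gives
$$\sum_{\ell\ge2}S_\ell(X)\hbar^{\ell-1}=\log\Big\langle\exp\sum_jU_j(\xi_j)\Big\rangle,\tag{2}$$
where
$$U(\xi)=\log\psi(x,z)+\frac h2(1-f'')x+\frac u2(\xi^2-x^2).$$

We use (2) whether or not $\mathbf B$ is invertible. To justify this, relabel $(z,z',z'')$ as $(z',z'',z)$ on $\Delta_j$. This sends $(x_j,y_j)$ to $(-x_j-y_j,x_j)$. By the definition of $\Pi_X$, it replaces $\xi_j$ by $(u_j-1)\xi_j+\eta$, where $\eta$ is an independent Gaussian of variance $1-u_j$. The Fourier identity of [GSW] is
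$$\big\langle e^{h\tilde x/2}\psi(\tilde x,z')\big\rangle_\eta=e^{\hbar/24}\psi(x,z),\qquad\tilde x=(u-1)x+\eta.$$
After completing the square, it says that the relabelled function $\tilde U$ satisfies
$$\big\langle e^{\tilde U((u-1)\xi+\eta)}\big\rangle_\eta=e^{\hbar(1/24-f(f+2f')/8)}e^{U(\xi)}.$$
So relabelling changes (2) only by an element of $\frac{\hbar}{24}\mathbb Z$. Some labelling has $\mathbf B$ invertible [DG, Appendix A].

By Wick's theorem, $S_\ell(X)/\deg X$ is a finite $F$-linear combination, with coefficients independent of $X$, of the weights
$$w_X(G,\iota)=\frac1{\deg X}\sum_{\tilde\iota}\ \prod_{vv'\in E(G)}\Pi_X\big(\tilde\iota(v),\tilde\iota(v')\big).\tag{3}$$
Here $G$ is a connected multigraph, $\iota$ labels its vertices by tetrahedra of $M$, and $\tilde\iota$ runs over the lifts of $\iota$ to $X$. Each vertex carries a positive power of $h$ with the same parity as its valence. These exponents add up to $2\ell-2$.

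## 3. Convergence of propagators

Let $X_n$ converge to $X_\infty=\mathbb H^3/K$. Assume that we are in one of two cases:

* (i) the $X_n$ are regular and carry the lifted slopes;
* (ii) $K=1$ and the slopes are arbitrary.

Our operators act on scalar or vector valued $\ell^2$ functions on tetrahedra. On $X_n$ put $\operatorname{tr}=\operatorname{Tr}/d_n$. On $X_\infty$ consider bounded operators commuting with $\Gamma/K$, and let $\operatorname{tr}$ be the sum of the diagonal entries over a fundamental domain. This is a faithful trace. Write $\|T\|_2^2=\operatorname{tr}T^*T$, and $\|T\|$ for the operator norm.

A *local operator* $H$ is a $\Gamma$-invariant matrix on the tetrahedra of $\mathbb H^3$ with finitely many nonzero entries in each row. It induces uniformly bounded operators $H_n$ and $H_\infty$, compatibly with products and adjoints. Convergence of the covers gives $\operatorname{tr}H_n\to\operatorname{tr}H_\infty$.

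Write $T_n\rightsquigarrow T_\infty$ if $\sup\|T_n\|<\infty$ and, for each $\varepsilon>0$, there is a local $H$ with
$$\limsup_n\|T_n-H_n\|_2<\varepsilon,\qquad\|T_\infty-H_\infty\|_2<\varepsilon.$$
This relation respects sums and adjoints. It respects products, because in
$$\|TT'-HH'\|_2\le\|T-H\|_2\|T'\|+\|H\|\|T'-H'\|_2$$
we may choose $H$ first and $H'$ second. By polynomial approximation it respects continuous functions of self-adjoint operators. It also implies $\|T_n\|_2\to\|T_\infty\|_2$. Hence identities pass to the limit, and so do spectral bounds for self-adjoint operators.

**Proposition 2.** *There is a bounded operator $\Pi_\infty$ with $\Pi_{X_n}\rightsquigarrow\Pi_\infty$.*

*If $K=1$, let $L_\infty$ be the space of all $\ell^2$ solutions of the homogeneous edge equations in $\mathbb H^3$. Then $\omega$ vanishes on $L_\infty$, and $\Pi_\infty(y+ux)=x$ for all $(x,y)\in L_\infty$.*

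*Proof.* Take the vector $\mathbf r$ of one lift to $\mathbb H^3$ of each edge of $M$. For each cusp whose group has finite image in $\Gamma/K$, choose a positive power of its slope that lies in $K$. Take also the vector $\mathbf r$ of one lift of that path. There are no such cusps in case (ii).

Summing over these finitely many vectors, define the local operator
$$H=\sum_{\mathbf r}\sum_{g\in\Gamma}(g\mathbf r)(g\mathbf r)^T.$$
For large $n$ all the lifted paths close up in $X_n$, so $\operatorname{im}H_n\subset L_{X_n}$. The codimension is at most the number of cusps of $X_n$ lying over the remaining cusps of $M$.

This number is $o(d_n)$. Indeed, the group of such a cusp contains, for any $k$, elements $g_1,\dots,g_k$ that are distinct modulo $K$. So all but $o(d_n)$ cosets of $\Gamma_n$ lie in orbits of that group of size at least $k$.

We now apply Lück's argument [Lü, Fa]. Choose $c>1$ bounding the norms of all $H_n$ and of $H_\infty$. The matrix $H_n$ is integral and positive semidefinite, so the product of its nonzero eigenvalues is at least $1$. It therefore has at most $2Nd_n\log c/\log(1/\varepsilon)$ eigenvalues in $(0,\varepsilon)$.

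Consequently, as $k\to\infty$, the operator $1-(1-H_n/c)^k$ tends in $\|\cdot\|_2$ to the orthogonal projection onto $\operatorname{im}H_n$, uniformly in $n$. On $X_\infty$ the spectral theorem gives convergence to the projection $P_\infty$ onto $\overline{\operatorname{im}H_\infty}$. If $P_n$ is the orthogonal projection onto $L_{X_n}$, we conclude that $P_n\rightsquigarrow P_\infty$.

By Lemma 1, $\mathsf YP_n\mathsf Y^*\ge C^{-2}$. Hence
$$(\mathsf Y|_{L_{X_n}})^{-1}=P_n\mathsf Y^*(\mathsf YP_n\mathsf Y^*)^{-1}$$
converges in the sense of $\rightsquigarrow$. So does its first component, which is $\Pi_{X_n}$. The identity $\Pi\mathsf YP=\mathrm{pr}_1P$ passes to the limit.

Finally let $J(x,y)=(y,-x)$. Since $L_{X_n}$ is a real Lagrangian, $P_n+JP_nJ^{-1}=1$. This identity also passes to the limit, so the image of $P_\infty$ equals its own $\omega$-orthogonal complement. For $K=1$ the image is the closed span of the edge vectors, whose complement is $L_\infty$. ∎

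## 4. Proof of Theorem A

The next lemma is a form of the Mingo–Speicher bound [MS]. We include a proof.

**Lemma 3.** *Let $G$ be a connected multigraph without bridges, with a matrix $T_e$ indexed by a finite set $I$ on each oriented edge. Let $W$ be the sum, over all labellings of the vertices by $I$, of the product of the corresponding entries. For every edge $e_0$,*
$$|W|\le|I|^{1/2}\,\|T_{e_0}\|_{\rm HS}\prod_{e\ne e_0}\|T_e\|.$$

*Proof.* Let $Q_{ij}$ be the same sum with the factor $T_{e_0}$ omitted and the ends of $e_0$ labelled $i,j$. By Cauchy–Schwarz it suffices to show that $\|Q\|\le\prod_{e\ne e_0}\|T_e\|$. We induct on the number of edges. For a single loop, $Q=1$.

Suppose that $G$ is the union of two subgraphs, each with an edge, that meet in a single vertex $v$. Both are connected and bridgeless. Let $G'$ be the one not containing $e_0$, and sum over the labels of $G'-v$. The result is a function of the label of $v$. It is the diagonal of a product of some $T_e$ with the matrix $Q$ of $(G',e)$, up to transposes. By induction it is bounded by $\prod_{e\in G'}\|T_e\|$. Absorb this diagonal matrix into an edge at $v$, or into $Q$ if $v$ is an end of $e_0$, and apply induction again.

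Otherwise $G$ is loopless and 2-connected. By [LEC] its vertices can be ordered so that the ends of $e_0$ come first and last, and every other vertex has an earlier and a later neighbour. Orient $G-e_0$ accordingly. Give the first vertex an extra incoming leg and the last an extra outgoing leg.

Each vertex now has $k\ge1$ incoming and $l\ge1$ outgoing legs. It defines the contraction that sends $e_i^{\otimes k}$ to $e_i^{\otimes l}$ and the other basis tensors to zero. The matrix $Q$ is a composition of these contractions and the $T_e$ or their transposes, tensored with identities. ∎

*Proof of Theorem A.* It suffices to bound each weight (3) and prove that it converges.

Let $X$ be regular. The deck group preserves $\Pi_X$ and is transitive on fibres. So $w_X(G,\iota)$ equals the sum over lifts $\tilde\iota$ with any prescribed value at any one vertex. Also, $L_M$ pulls back into $L_X$, so the propagators commute with pullback. Thus, if a bridge $v_1v_2$ separates $G$ into $G_1$ and $G_2$,
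$$w_X(G,\iota)=w_X(G_1,\iota)\,\Pi_M\big(\iota(v_1),\iota(v_2)\big)\,w_X(G_2,\iota).$$
We may therefore assume that $G$ is bridgeless. A graph with no edges has weight $1$.

For an edge $e=vv'$, let $T_{e,n}$ be $\Pi_{X_n}$ multiplied on its two sides by the projections onto the fibres over $\iota(v)$ and $\iota(v')$. These projections are local, so $T_{e,n}$ converges by Proposition 2. The weight is multilinear in the $T_{e,n}$. By Lemma 3, this multilinear form is bounded by
$$\sqrt N\,\|T_{e_0}\|_2\prod_{e\ne e_0}\|T_e\|\tag{4}$$
for each $e_0$. Together with Lemma 1, this gives the bound $C_\ell$.

Fix $\varepsilon>0$. Replace the $T_{e,n}$ by local operators one edge at a time, choosing each after the previous ones are fixed. By (4) we can make the total change less than $\varepsilon$ for all large $n$.

With local operators on all edges, the weight depends only on a combinatorial ball of fixed radius in $X_n$. For regular covers, each $g\in\Gamma$ eventually lies in $\Gamma_n$ exactly when it lies in $K$. So this ball is eventually isomorphic to the corresponding ball in $X_\infty$, and the modified weight is eventually constant. Hence $w_{X_n}(G,\iota)$ is a Cauchy sequence.

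Interleaving two sequences shows that the limit depends only on $K$. For the last assertion, intersect $\Gamma_n$ with the normal core of $\Gamma'$. The resulting covers are regular over both $M$ and $M'$, and still converge to $\mathbb H^3/K$. ∎

## 5. Explicit solutions on $\mathbb H^3$

From now until §7, $K=1$. Fix a tetrahedron $\Delta_0$ of the lifted triangulation of $\mathbb H^3$, with vertex set $V\subset S^2=\mathbb{CP}^1$. We construct a formal deformation that satisfies every edge equation, and the nonlinear shape relation on every tetrahedron except $\Delta_0$.

### Arcs

Use the Klein model, centred at a point $o$ of the relative interior $\Delta_0^\circ$. If an edge $e$ is disjoint from $\Delta_0^\circ$, let $\hat e$ be its radial projection to $S^2$. This is the shorter great-circle arc between its endpoints. The open radii towards $V$ lie in $\Delta_0^\circ$, so the interior of $\hat e$ avoids $V$.

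If $\Delta_0$ is nondegenerate, this defines $\hat e$ for all edges. If it is flat, finitely many edges meet $\Delta_0^\circ$. Each is a diagonal in the stack of $\Delta_0$ that is not present both before and after the flip $\Delta_0$. So all tetrahedra other than $\Delta_0$ that contain it lie on one side of $\Delta_0$, above or below. Let $\hat e$ be an arc through the open hemisphere on that side.

**Lemma 4.** *For $\Delta_j\ne\Delta_0$, its six arcs, with endpoints in $V$ removed, lie in a simply connected set $\Omega\subset S^2\setminus V$. This set is a convex spherical polygon with some corners removed, or a closed hemisphere with four boundary points removed.*

*Proof.* Suppose that $\Delta_j$ misses $\Delta_0^\circ$. Its closure projects to a convex, possibly degenerate, polygon in an open hemisphere. If $v\in V$ lies in this polygon, then $[o,v]$ meets $\overline{\Delta_j}$, and can do so only at $v$. Thus $v$ is a vertex of $\Delta_j$ and is not in the projection of the opposite face. So it is a corner.

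Otherwise $\Delta_0$ is flat, and $\Delta_j$ lies in its stack or in one of the two adjacent polyhedra. All six arcs then lie in the closed hemisphere on the side of $\Delta_j$. ∎

### Wronskians

We use Wronskians as Ptolemy coordinates, in the manner of [FG]. Let $q(w)\,dw^2$ be a quadratic differential with simple poles at $V$ and no other poles. In an affine coordinate consider
$$\varphi''+sq\varphi=0.$$
For a point $v$, let $\varphi_v$ be the solution holomorphic at $v$ with $\varphi_v(v)=0$ and $\varphi_v'(v)=1$. It exists also when $v\in V$.

If $\hat e$ runs from $v$ to $v'$, the Wronskian of $\varphi_v$ and $\varphi_{v'}$ along $\hat e$ is $\varphi_v(v')=(v'-v)\lambda_e(s)$. Picard iteration gives
$$\lambda_e(s)=1+\sum_{m\ge1}(-s)^m\int\frac{(w_1-v)(w_2-w_1)\cdots(v'-w_m)}{v'-v}\prod_{k=1}^mq(w_k)\,dw_k,\tag{5}$$
with $w_1,\dots,w_m$ in order along $\hat e$. This expression is invariant under Möbius changes of coordinate and under reversal of $\hat e$.

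Put $\beta_e=\log\lambda_e\in s\mathbb C[[s]]$, and define the locally finite sum
$$(x(s),y(s))=\sum_e\beta_e(s)\,\mathbf r_e=\sum_{m\ge1}s^m\mathbf v^{(m)},\qquad\mathbf v^{(m)}=(x^{(m)},y^{(m)}).$$
Edge vectors are mutually $\omega$-orthogonal, so each $\mathbf v^{(m)}$ solves all homogeneous edge equations.

Let $\beta,\beta',\beta''$ be the sums of $\beta_e$ over the three pairs of opposite edges of $\Delta_j$. Then $x_j=\beta'-\beta''$ and $y_j=\beta-\beta'$. For $j\ne0$, Lemma 4 puts the four solutions $\varphi_v$ at the vertices of $\Delta_j$ in one two-dimensional space. Their Plücker relation is
$$(z_j-1)e^{\beta}-z_je^{\beta'}+e^{\beta''}=0,\qquad\text{that is,}\qquad z_j''e^{y_j}+z_j^{-1}e^{-x_j}=1.$$
Expanding in $s$ gives
$$y_j^{(1)}=-u_jx_j^{(1)},\qquad y_j^{(2)}=-u_jx_j^{(2)}-\tfrac12\dot u_j\big(x_j^{(1)}\big)^2\qquad(j\ne0).\tag{6}$$

**Lemma 5.** *Each $\mathbf v^{(m)}$ is square summable, and hence lies in $L_\infty$.*

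*Proof.* **Sizes of tetrahedra.** The chordal distance between points represented by $\mathbf a,\mathbf b\in\mathbb C^2$ is $|\det(\mathbf a,\mathbf b)|/|\mathbf a||\mathbf b|$. Represent the vertices of a fixed tetrahedron by four vectors $\mathbf a$, and lift $g\in\Gamma$ to $SL_2(\mathbb C)$.

All four lengths $|g\mathbf a|$ are bounded below, because the translates of a small horoball at a cusp miss $o$. At least three of them exceed a constant times $\|g\|$, because any two of the vectors form a basis. So the translated vertices have chordal diameter $O(\|g\|^{-1})$, and the product of the chordal lengths of two opposite edges is $O(\|g\|^{-3})$.

Since $\|g\|^2=e^{d(o,go)}$, volume growth in $\mathbb H^3$ gives $\sum_g\|g\|^{-6}<\infty$. We obtain two facts.

* (a) For each $\varepsilon>0$, only finitely many tetrahedra have chordal diameter above $\varepsilon$.
* (b) If $\mu_j$ is the largest product of chordal lengths of opposite edges of $\Delta_j$, then $\sum\mu_j^2<\infty$.

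**A local estimate.** Suppose that $q$ is bounded and holomorphic on a Euclidean disc $\mathcal D$ of fixed radius. For arcs in $\mathcal D$, the coefficient $\beta^{(m)}(v,v')$ of $s^m$ in $\beta_e$ is holomorphic on $\mathcal D^2$. By (5) it is $O(\sup_{\mathcal D}|q|^m)$.

Suppose that the arcs of $\Delta_j$ lie in the concentric disc of half the radius. For suitable orderings of its vertices, $x_j^{(m)}$ and $y_j^{(m)}$ are double differences
$$\beta^{(m)}(v_1,v_3)+\beta^{(m)}(v_2,v_4)-\beta^{(m)}(v_1,v_4)-\beta^{(m)}(v_2,v_3).$$
By Cauchy's estimate they are
$$O\big(|v_1-v_2|\,|v_3-v_4|\,\sup\nolimits_{\mathcal D}|q|^m\big).\tag{7}$$
By (a), (b) and compactness, this proves square summability over the tetrahedra not contained in a given neighbourhood of $V$.

**Near a point of $V$.** Rotate the sphere so that this point is $\infty$. Then $q(w)=O(|w|^{-3})$, and the triangulation is invariant under a lattice $\Lambda$ of translations. Edges with finite endpoints have bounded Euclidean length: translate one endpoint into a fundamental domain and apply (a). Near $\infty$, their arcs therefore have bounded Euclidean diameter as well.

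Consider first tetrahedra with four finite vertices. Each $\Lambda$-orbit has a representative in a fixed bounded set, where Euclidean and chordal distances are comparable. By (7), those near $\infty$ contribute at most a constant times
$$\sum_j\mu_j^2\sum_{w\in\Lambda}(1+|w|)^{-6}<\infty.$$

The tetrahedra with vertex $\infty$ form finitely many $\Lambda$-orbits. The function $\beta^{(m)}(w,\infty)$ is holomorphic at $w=\infty$, because in a coordinate where the pole $v$ is finite, $\lambda=\varphi_v(w)/(w-v)$. So for $|w-w'|$ bounded,
$$\beta^{(m)}(w,\infty)-\beta^{(m)}(w',\infty)=O(|w|^{-2}),\qquad\beta^{(m)}(w,w')=O(|w|^{-3}).$$
Thus $x_j^{(m)}$ and $y_j^{(m)}$ are $O(|w|^{-2})$, which is square summable over $\Lambda$. ∎

## 6. Proof of Theorem B

Put $p=\Pi_\infty(0,0)$ and $\theta=\dot u_0\sum_j\dot u_j\Pi_\infty(j,0)^3$. We first show that these depend only on the shape $z$ of $\Delta_0$. In this computation the subscripts $1,2,3$ are cyclic, with $(z_1,z_2,z_3)=(z,z',z'')$ and $(a_1,a_2,a_3)=(a,a',a'')$.

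Define $r$ by
$$\frac{\mathrm{Li}_2(z_k)}{(\pi i)^2}=r+\frac12a_ka_{k+1}+\frac16(a_k-a_{k+1})-\frac1{12}.\tag{8}$$
This is independent of $k$. Indeed, the differential
$$2\,dr=(a_{k+1}-\tfrac13)\,da_k-(a_k-\tfrac13)\,da_{k+1}$$
is cyclically invariant, and the three definitions agree at $z=e^{\pi i/3}$.

**Proposition 6.** *We have*
$$\dot u\,p=u(1-a)-a'',\tag{9}$$
$$\theta=-3r+\frac32u\dot u\,p^2-\frac32(u-1)a''p-\frac{a'-a''}2-\frac{2u-1}4.\tag{10}$$

*Proof.* Place $\Delta_0$ at $(\infty,0,1,z)$ and take
$$q(w)=\frac1{\pi i\,w(w-1)(w-z)}.$$

**The six edges of $\Delta_0$.** To compute their series $\beta_e$ we may assume $\operatorname{Im}z>0$. If $\Delta_0$ is flat, raising its top diagonal slightly gives a positively oriented tetrahedron with homotopic arcs, so the formulas extend by continuity.

Slide the centre of projection from $o$ to $\infty$. This shows that the arcs of the three finite edges are homotopic to the straight sides $1\to z$, $z\to0$, $0\to1$. These edges carry the shapes $z_1,z_2,z_3$. Put
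$$(\sigma_1,\sigma_2,\sigma_3)=(z-1,-z,1),\qquad D=\sigma_1\sigma_2\sigma_3=\dot u/u^3.$$
The three half-turn symmetries of $\Delta_0$ preserve $q\,dw^2$ and the homotopy classes of the arcs. So opposite edges have the same series. Write it as $l_ks+\kappa_ks^2+\cdots$ on the $k$-th pair.

On the side $0\to1$, formula (5) gives $l_3=\frac1{\pi i}\int_0^1\frac{dw}{w-z}=a_3$. At second order it gives
$$\begin{aligned}(\pi i)^2\big(\kappa_3+\tfrac12l_3^2\big)&=\iint_{0<w_1<w_2<1}\frac1{(1-w_1)w_2}\Big(\frac1{w_1-z}-\frac1{w_2-z}\Big)dw_1\,dw_2\\&=\int_0^1\frac{\log w\,dw}{(w-1)(w-z)}+\int_0^1\frac{\log(1-w)\,dw}{w(w-z)}\\&=\frac{\pi^2/6-\mathrm{Li}_2(1/z)}{1-z}+\frac{\pi^2/6-\mathrm{Li}_2(z_2)}z.\end{aligned}$$
Euler's identity gives $\pi^2/6-\mathrm{Li}_2(1/z)=\mathrm{Li}_2(z_3)-\log z_1\log z_3$. Substitute (8), and use $\sum\sigma_k=0$ and $\sum a_k=1$. With $l_k=a_k/\sigma_k$, the result is
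$$D\kappa_3=r(\sigma_1-\sigma_2)+\frac D2l_3(l_1+l_2-l_3)+\frac{\sigma_3}4(2a_3-1)-\frac16\sum_k\sigma_ka_k.\tag{11}$$
If we rescale the triangle, keeping the cubic in $q$ monic, then $l_k$ and $\kappa_k$ have degrees $-1$ and $-2$. The formulas $l_3=a_3/\sigma_3$ and (11) are homogeneous. They therefore hold for every triangle, and their cyclic permutations give the other two sides.

**The propagator.** Put $\epsilon_1=l_2-l_3$, $\epsilon_2=l_3-l_1$ and $\epsilon_3=l_1-l_2$. Then $x_0^{(1)}=2\epsilon_1$ and $y_0^{(1)}=2\epsilon_3$, so
$$y_0^{(1)}+ux_0^{(1)}=-2u(a_1+a_2+a_3)=-2u.$$
By (6), $\mathsf Y\mathbf v^{(1)}$ vanishes on all other tetrahedra. Lemma 5 and Proposition 2 now give
$$\Pi_\infty(j,0)=-\frac{x_j^{(1)}}{2u}.$$
In particular $p=-\epsilon_1/u$, so $\dot up=ua'+(u-1)a''$. This is (9).

**The cubic sum.** By Proposition 2, $\omega(\mathbf v^{(1)},\mathbf v^{(2)})=0$. The term of $\Delta_0$ in this sum is $4\sum\kappa_k\epsilon_k$. By (6), the term of any other $\Delta_j$ is $-\frac12\dot u_j(x_j^{(1)})^3$. Hence
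$$\theta=\dot u^2p^3-D\sum_k\kappa_k\epsilon_k.$$
Now insert (11). Use $\sum\epsilon_k=\sum l_k\epsilon_k=0$, $\sum l_k^2\epsilon_k=-\epsilon_1\epsilon_2\epsilon_3$ and $\sum\sigma_kl_k=1$. This gives
$$D\sum_k\kappa_k\epsilon_k=3r+D\epsilon_1\epsilon_2\epsilon_3+\frac14\sum_k(2a_k-1)\sigma_k\epsilon_k.$$
From $\epsilon_1=-up$ and $\epsilon_3+u\epsilon_1=-u$ we obtain
$$\sigma_1\epsilon_1=p,\qquad\sigma_2\epsilon_2=(u-1)\big((u-1)p-1\big),\qquad\sigma_3\epsilon_3=u(up-1).$$
Therefore, using (9) in the last line,
$$\begin{aligned}D\epsilon_1\epsilon_2\epsilon_3&=\dot u^2p^3-\ddot u\,p^2+\dot u\,p,\\ \textstyle\sum\sigma_k\epsilon_k&=2(\dot u+1)p-(2u-1),\\ \textstyle\sum a_k\sigma_k\epsilon_k&=(u-2)\dot u\,p^2+\big(1-\dot u+3(u-1)a''\big)p+a'-a''.\end{aligned}$$
Substitution gives (10). ∎

*Proof of Theorem B.* Put $g=1-f$ and
$$c=\frac1{12}+\frac u{24}-\frac{ug^2}8-\frac{ff''}4.$$
Expanding the function $U$ in (2),
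$$U=h\Big(-\frac{\dot u}6\xi^3+\frac{ug-f''}2\xi\Big)+h^2\Big(-\frac{\ddot u}{24}\xi^4+\frac{\dot ug}4\xi^2+c\Big)+O(h^3).$$
On a finite cover $X$, write $p_j=\Pi_X(j,j)$ and $\tau=\frac12(ug-f''-\dot up)$. Wick's theorem gives
$$S_2(X)=\sum_j\Big(c_j-\frac{\ddot u_j}8p_j^2+\frac{\dot u_jg_j}4p_j\Big)+\frac1{12}\sum_{i,j}\dot u_i\dot u_j\Pi_X(i,j)^3+\frac12\tau^T\Pi_X\tau.\tag{12}$$

Take $X=X_n$ and divide by $d_n$. For any fixed radius, all but $o(d_n)$ tetrahedra of $X_n$ have the same combinatorial neighbourhood as their lifts to $\mathbb H^3$. We treat the three terms of (12) in turn.

*First term.* By Proposition 2, the diagonal of $\Pi_{X_n}$ differs from the values (9) by a uniformly bounded vector of $\ell^2$ norm $o(\sqrt{d_n})$. So in the limit we may use (9) for $p_j$.

*Second term.* Consider the trilinear form $\sum\dot u_i\dot u_jT_{ij}T'_{ij}T''_{ij}$, normalized like the trace. By Cauchy–Schwarz it is $O(\|T\|_2\|T'\|\|T''\|)$, both on $X_n$ and on $\mathbb H^3$. It converges for local operators. Replacing the three factors successively, as in §4, shows that the second term tends to $\frac1{12}\sum_j\theta_j$, summed over the tetrahedra of $M$.

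*Third term.* By (9), $\tau$ is within $o(\sqrt{d_n})$ of
$$\tfrac12\big(u(a-f)+a''-f''\big)=\tfrac12\mathsf Y(a-f,\,a''-f'').$$
The vector $(a-f,a''-f'')$ lies in $L_{X_n}$ for every choice of slopes. So $\Pi_{X_n}$ sends the displayed vector exactly to $\frac12(a-f)$. By Lemma 1, the error in $\tau$ contributes $o(d_n)$.

The limit of $S_2(X_n)/d_n$ is therefore the sum, over the tetrahedra of $M$, of $I_1+I_2$, where
$$I_1=\frac\theta{12}-\frac{\ddot u}8p^2,\qquad I_2=c+\frac{\dot ug}4p+\frac18(a-f)\big(u(a-f)+a''-f''\big).$$
By (9), we have $(u-1)p(\dot up+a'')=(1-a)\big(u(1-a)-a''\big)$. Using this and (10),
$$\begin{aligned}I_1&=-\frac r4-\frac{u(1-a)^2}8+\frac{(1-a)a''}8-\frac{a'-a''+u}{24}+\frac1{48},\\ I_2&=\frac1{12}+\frac u{24}+\frac{u(1-a)^2}8-\frac{a''}4+\frac{aa''+fa''-af''-ff''}8.\end{aligned}$$
By (8), $-\frac r4=\frac{R(z)}{4\pi^2}+\frac{a-a'}{24}-\frac1{48}$. Hence
$$I_1+I_2=\frac{R(z)}{4\pi^2}+\frac{a+fa''-af''-ff''}8=\frac{R(z)}{4\pi^2}+\frac{af'-a'f}8+\frac{f(1-f'')}8.$$
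This proves (1).

Neumann's formula [N1, N2] states that the first sum in (1) equals $i(\mathrm{Vol}(M)+i\,\mathrm{CS}(M))$ modulo $\frac{\pi^2}6\mathbb Z$. The parity condition that he imposes on flattenings is immaterial here: since $L_M$ is isotropic, a change of flattening changes the sum by an element of $\frac{\pi^2}2\mathbb Z$. The remaining assertions follow. ∎

## 7. Proof of Theorem C

### The twisted propagator

In the infinite cyclic cover, all slopes lift to closed curves. Let $\mathsf R(t)$ be the matrix over $\mathbb Z[t^{\pm1}]$ whose columns are the vectors $\mathbf r$ of one lift of each edge and slope. The discrete Fourier transform gives
$$L_{M^{(n)}}=\bigoplus_{\zeta^n=1}\operatorname{im}\mathsf R(\zeta).$$
By Lemma 1, both $\mathsf R(\zeta)$ and $\mathsf Y\mathsf R(\zeta)$ have rank $N$ at every root of unity. So they have rank $N$ over $F(t)$. There is thus a unique matrix $\Pi(t)$ over $F(t)$ with
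$$\Pi(t)\,\mathsf Y\mathsf R(t)=\mathrm{pr}_1\mathsf R(t).$$
In the setting of [GY], the edge columns of $\mathsf Y\mathsf R(t)$ have determinant $(t-1)\delta(t)$ up to a unit. This gives the comparison made in §1.

At each root of unity $\zeta$, some $N\times N$ minor of $\mathsf Y\mathsf R$ is nonzero. So $\Pi(t)$ is regular at $\zeta$, and $\Pi(\zeta)$ is a Fourier block of $\Pi_{M^{(n)}}$. By Lemma 1, $\|\Pi(\zeta)\|\le C$. Roots of unity are dense in the unit circle, so $\Pi(t)$ has no pole there. Symmetry of the propagators gives $\Pi(t^{-1})=\Pi(t)^T$.

Write $\Pi(t)=\sum_k\pi(k)t^k$ on the unit circle. The entries of $\Pi_{M^{(n)}}$ are the sums of $\pi(k)$ over residue classes modulo $n$. Orient the edges of $G$, and let $\pi_e$ be the entry of $\pi$ selected by $\iota$ on $e$. Then (3) becomes
$$w_{M^{(n)}}(G,\iota)=\sum_{\substack{k\in\mathbb Z^{E(G)}\\ [k]\in nH^1(G;\mathbb Z)}}\ \prod_e\pi_e(k_e).\tag{13}$$
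The terms with $[k]=0$ are independent of $n$. We show that their sum lies in $E$, and that the remaining terms sum to $O(n^{m(\ell-1)-1}\rho^n)$.

### Algebraicity

By partial fractions, every $\pi_e(k)$ lies in $E$. For $k>k_0$, and likewise for $k<-k_0$, it is an $E$-linear combination of terms $|k|^l\lambda^{|k|}$ with $\lambda\in E$ and $|\lambda|<1$.

Split the sum according to whether each $k_e$ is above $k_0$, below $-k_0$, or a given value in between. Each piece is indexed by the nonnegative integer solutions of an integer linear system. Its generating function in variables $x_e$ is rational over $\mathbb Q$, with denominator a product of factors $1-x^\nu$, where $\nu\ne0$ has nonnegative entries [St, Chapter I].

Apply powers of $x_e\partial/\partial x_e$ and evaluate at $x_e=\lambda_e$. The denominators do not vanish, because $|\lambda_e|<1$. So the sum lies in $E$.

### The error

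The variables $k_e$ on bridges are unconstrained and sum to constants. Group the other edges into classes according to $\pm[e]\in H^1(G;\mathbb Z)$, and orient them so that the signs within a class agree.

Removing a class of $l$ edges leaves $l$ components, arranged in a cycle. Each meets exactly two half-edges of the class, so it has even total valence and carries at least $h^2$. Hence $l\le\ell-1$.

The class $[k]$ depends only on the sum of the $k_e$ in each edge class. Sum over the $k_e$ with these totals fixed. This reduces (13) to cochains supported on one representative of each class. The weight of a representative is a Fourier coefficient of a product of at most $\ell-1$ entries of $\Pi(t)$, so it is
$$O\big((1+|k_e|)^{m(\ell-1)-1}\rho^{|k_e|}\big).\tag{14}$$

Let $k$ be such a cochain, with $[k]=n\phi\ne0$. Write $k/n=\chi+d\vartheta$, with $\chi$ an integral cochain and $\vartheta$ a real function on the vertices. For $0\le y<1$ put
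$$\chi_y=\chi+d\lfloor\vartheta+y\rfloor.$$
Each $\chi_y$ is integral and has class $\phi$. Its entries are floors or ceilings of those of $k/n$, and its average over $y$ is $k/n$. So $\chi_y$ is supported on the representatives, and the average of $\|\chi_y\|_1$ is $\|k\|_1/n$.

If $\phi$ is not $\pm[e]$ for a representative $e$, then $\|\chi_y\|_1\ge2$ for every $y$. Hence $\|k\|_1\ge2n$. These terms sum to $O(n^{C}\rho^{2n})$ for some $C$.

If $\phi=\pm[e]$, then for each $y$ either $\chi_y=\pm e$ or $\|\chi_y\|_1\ge2$. In both cases $\|\chi_y\mp e\|_1\le3(\|\chi_y\|_1-1)$. Averaging gives
$$\|k\|_1\ge n+\tfrac13\|k\mp ne\|_1.$$
By (14), these terms sum to $O(n^{m(\ell-1)-1}\rho^n)$.

If $\Pi(t)$ has no pole in $0<|t|<1$, then $\pi$ is finitely supported, and all terms with $[k]\ne0$ vanish for large $n$. Multiplying by $n$ completes the proof. ∎
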